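\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dto}{\overset{D}{\rightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Graphon Fluctuations from One Counting Lemma]{Higher-Order Graphon
Fluctuations from One Counting Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graphons, subgraph counts, method of moments, Wiener--It\^o integrals.}
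\subjclass[2020]{05C80, 60F05}

\begin{abstract}
Chatterjee, Dan, and Bhattacharya determined the joint limit law of finitely many
subgraph counts in a random graph sampled from a graphon. The limit combines single
and double Wiener--It\^o integrals with an independent Gaussian vector, and their
proof rests on the Janson--Nowicki theory of generalized $U$-statistics. We prove the
full theorem from one elementary counting lemma, used twice:
\begin{itemize}
\item Applied to the subgraph counts, it expresses their mixed moments as a sum over
pairings, with an error of order $n^{-1/2}$ uniformly in the graphon.
\item Applied to the Riemann sums that define the limit, it produces the same sum.
\end{itemize}
The method of moments finishes the proof. No orthogonal decomposition, basis expansion,
spectral theory, or central limit theorem is needed. The same formula gives a short
proof that the graphon multiplier bootstrap is consistent.
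\end{abstract}

\maketitle

\section{Introduction}

A large network is often summarized by how many times a few small patterns occur in
it. To attach error bars to such a summary, one needs the joint fluctuations of the
counts under a model for the network. For dense networks the standard model is built
from a \emph{graphon}, a symmetric measurable function $W:[0,1]^2\to[0,1]$; see
\cite{LS}.

\begin{definition}[$W$-random graph]\label{def:model}
Attach a variable $U_u$ to each vertex $u\in[n]:=\{1,\ldots,n\}$ and a variable
$Y_{uv}$ to each unordered pair of vertices, all independent and uniform on $[0,1]$.
The \emph{$W$-random graph} $G_n$ is the graph on $[n]$ with edge indicators
$A_{uv}:=\bm 1\{Y_{uv}\le W(U_u,U_v)\}$.
\end{definition}

For a finite simple graph $H$ with automorphism group $\Aut(H)$, the number of copies
of $H$ in $G_n$, also called a \emph{network moment}, is
\begin{equation}\label{eq:X}
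X(H,G_n)=\frac1{|\Aut(H)|}\sum_{\substack{\phi:V(H)\to[n]\\ \text{injective}}}\
\prod_{ab\in E(H)}A_{\phi(a)\phi(b)}.
\end{equation}
Chatterjee, Dan, and Bhattacharya \cite{CDB} found the joint limit law of
$X(H_1,G_n),\ldots,X(H_r,G_n)$ for arbitrary $W$ and $H_1,\ldots,H_r$. The purpose of
this paper is to give a short, self-contained proof of their theorem.

\subsection{Joint Distribution of Network Moments}

Gaussian limits for network moments were established in \cite{BCL,FMN,DDS}. The
Gaussian limit at the scale $n^{|V(H)|-1/2}$ is zero exactly when $W$ is $H$-regular
(Definition \ref{def:regular}). The limit at the next scale $n^{|V(H)|-1}$ was found
by Hladk\'y, Pelekis, and \v{S}ileikis \cite{HPS} for cliques and by Bhattacharya,
Chatterjee, and Janson \cite{BCJ} for every $H$. The joint theorem of \cite{CDB} allows
any mixture of the two regimes.

The proofs in \cite{BCJ,CDB} use the theory of Janson and Nowicki \cite{JN}. In
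\cite{CDB}, each count is decomposed orthogonally over the subgraphs of a complete
graph, and the leading components are expanded in orthonormal bases and truncated. The
truncated sums converge by an imported limit theorem \cite[Lemma 8]{JN}. The truncation
is then removed, and the resulting series are identified as stochastic integrals. This
framework has recently been extended to multiplex networks \cite{SO} and to row-column
exchangeable arrays \cite{LM}. Quantitative approaches use Stein's method for centered
subgraph counts \cite{KR}, or an invariance principle for the vertex-level and
edge-level fluctuations \cite{HAO}.

We compute the moments of the counts directly, without decomposing them. The argument
has two parts.
\begin{itemize}
\item Expand a mixed moment as a sum over tuples of vertex sets. A term vanishes unless
each set shares at least one vertex with the others, and at least two if its graph is
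regular. Counting vertices shows that, to leading order, these bounds are attained and
each shared vertex lies in exactly two sets. What remains is a sum over pairings.
\item This reasoning uses only independence and the vanishing of certain conditional
expectations. It therefore applies equally to the Riemann sums of the proposed limit,
which have a Brownian increment at each vertex and an independent Gaussian vector at
each pair. The two sums over pairings agree term by term, so neither has to be
evaluated.
\end{itemize}
The outside inputs are the definition of the Wiener--It\^o integral and the textbook
method of moments. The shortcut is available because the summands in \eqref{eq:X} are
bounded. The theory in \cite{JN} covers all square-integrable kernels, and we do not
reprove it in that generality.

Moment calculations in which pairings dominate are classical in this subject; see
\cite{Ruc}, \cite[Chapter 11]{Jan}, and the partition diagrams of \cite{LP}. The
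closest precedent is \cite{HPS}, which treats one clique in the regular case by
moments. There the leading terms are evaluated through cycle densities, the spectrum of
an auxiliary graphon, and a moment generating function, and the irregular case is
handled separately by Stein's method. M\'eliot \cite{Mel} used cumulants to prove joint
convergence when $W$ is regular for every graph, without identifying the limit. The
idea of identifying a limit by matching moments with a Gaussian quadratic form appears
in the work of Bhattacharya, Diaconis, and Mukherjee \cite{BDM} on random colorings.
Our contribution is a single lemma (Lemma \ref{lem:count}) that covers arbitrary
graphs, both regimes, and the limit itself.

\subsection{Consistency of the Bootstrap}

A second theorem of \cite{CDB} says that the limit law can be estimated from $G_n$ by
using Gaussian multipliers. It is proved there with moment generating functions and
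cut-norm estimates. Our formula shows that the moments of the limit are polynomials in
the densities of simple graphs. The bootstrap theorem then follows from the law of
large numbers for these densities (Section \ref{sec:boot}).

\section{Asymptotic Joint Distribution of Network Moments}\label{sec:main}

Sections \ref{sec:cond} and \ref{sec:join} recall the notions from \cite{BCJ,CDB} that
enter the limit. The theorem and the moment identities behind it are stated in Section
\ref{sec:statement}. The graphs being counted are finite and simple, with at least one
edge. They need not be connected.

\subsection{Conditional Homomorphism Densities}\label{sec:cond}

For a loopless multigraph $H$, let
\[
t(H,W):=\int_{[0,1]^{V(H)}}\prod_{ab\in E(H)}W(x_a,x_b)\prod_{a\in V(H)}\mathrm d x_a .
\]
Write $t_a(x,H,W)$ for the same integral with $x_a=x$ held fixed, and
$t_{a,b}(x,y,H,W)$ for the integral with $x_a=x$ and $x_b=y$ held fixed. If $H$ is
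simple with $k$ vertices, then $\E X(H,G_n)=(n)_k\,t(H,W)/|\Aut(H)|$, where
$(n)_k:=n(n-1)\cdots(n-k+1)$.

\begin{definition}[Centered kernels and regularity]\label{def:regular}
Set
\begin{align*}
g^{(1)}_H(x)&:=\frac1{|\Aut(H)|}\sum_{a}\bigl(t_a(x,H,W)-t(H,W)\bigr),\\
g^{(2)}_H(x,y)&:=\frac1{2|\Aut(H)|}\sum_{a\ne b}\bigl(t_{a,b}(x,y,H,W)-t(H,W)\bigr),
\end{align*}
where the sums run over the vertices of $H$ and over the ordered pairs of distinct
vertices. The graphon $W$ is \emph{$H$-regular} if $g^{(1)}_H=0$ almost everywhere, and
\emph{$H$-irregular} otherwise.
\end{definition}

Both kernels are bounded and have integral zero, and $g^{(2)}_H$ is symmetric. In the
notation of \cite{CDB}, $g^{(2)}_H=W_H-\frac{k(k-1)}{2|\Aut(H)|}t(H,W)$.

\subsection{Graph Join Operations}\label{sec:join}

Let $E^+(H)$ be the set of ordered pairs $(a,b)$ with $ab\in E(H)$.

\begin{definition}[Edge joins]
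Given $e=(a,b)\in E^+(H)$ and $e'=(a',b')\in E^+(H')$, glue disjoint copies of $H$ and
$H'$ by identifying $a$ with $a'$ and $b$ with $b'$. The result has one double edge and
is called the \emph{strong edge join} $H\oplus_{e,e'}H'$. Making this edge single gives
the \emph{weak edge join} $H\ominus_{e,e'}H'$.
\end{definition}

\subsection{Joint Distribution of Subgraph Counts}\label{sec:statement}

Let $\cH=(H_1,\ldots,H_r)$ be a list of graphs, with repetitions allowed, and let
$k_i:=|V(H_i)|$. Put $d_i:=1$ if $W$ is $H_i$-irregular and $d_i:=2$ if $W$ is
$H_i$-regular. Define
\[
g_i:=g^{(d_i)}_{H_i},\qquad
Z(H_i,G_n):=\frac{X(H_i,G_n)-\E X(H_i,G_n)}{n^{k_i-d_i/2}} .
\]
Let $\Sigma=(\sigma_{ij})$ be the matrix indexed by $\{i:d_i=2\}$ with entries
\begin{equation}\label{eq:sigma}
\sigma_{ij}:=\frac1{2|\Aut(H_i)||\Aut(H_j)|}
\sum_{\substack{e\in E^+(H_i)\\ e'\in E^+(H_j)}}
\bigl[t(H_i\ominus_{e,e'}H_j,W)-t(H_i\oplus_{e,e'}H_j,W)\bigr].
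\end{equation}
It is positive semidefinite by \eqref{eq:gram} below.

Let $B$ be a standard Brownian motion on $[0,1]$, and write $B(J)$ for its increment
over an interval $J$. The Wiener--It\^o integrals $I_1(g)=\int g(x)\dd B_x$ and
$I_2(g)=\iint g(x,y)\dd B_x\dd B_y$ are the bounded linear maps
$I_d:L^2([0,1]^d)\to L^2(\mathbb P)$ determined by
\begin{equation}\label{eq:ito}
I_1(\bm 1_J)=B(J),\qquad I_2(\bm 1_{J\times J'})=B(J)B(J')
\quad\text{for disjoint intervals }J,J';
\end{equation}
see \cite{Ito}.

\begin{theorem}[{\cite[Theorem 2.1]{CDB}}]\label{thm:main}
For every graphon $W$ and every list $\cH$,
\[
\bigl(Z(H_i,G_n)\bigr)_{1\le i\le r}\dto\bm Z(\cH,W):=\bigl(Z(H_i,W)\bigr)_{1\le i\le r}
\]
as $n\to\infty$, where
\begin{equation}\label{eq:limit}
Z(H_i,W):=\begin{cases}I_1(g_i)&\text{if }d_i=1,\\
\zeta_i+I_2(g_i)&\text{if }d_i=2,\end{cases}
\end{equation}
and the vector $(\zeta_i)\sim N(\bm 0,\Sigma)$ is independent of $B$.
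\end{theorem}

Either regime may be absent from the list, and the limit may be degenerate. To state
the moment identities, we need one more definition.

\begin{definition}[Diagrams]\label{def:diagram}
Give each index $i\in[r]$ a set of $d_i$ labeled \emph{legs}. A \emph{diagram} $\gamma$
is a partition of all the legs into pairs, called \emph{links}, such that no link
consists of the two legs of one index. A diagram has $s:=\frac12\sum_id_i$ links, and
there are no diagrams if $s$ is not an integer. Two indices are \emph{twins} if two
links join them. An index with no twin is \emph{single}.

Assign a variable in $[0,1]$ to each link, and let $x_{(i)}$ denote the $d_i$ variables
on the links at $i$. The \emph{weight} of $\gamma$ is
$w(\gamma):=\int_{[0,1]^s}\Phi_\gamma(x)\dd x$, where
\begin{equation}\label{eq:Phi}
\Phi_\gamma(x):=\prod_{\{i,j\}\text{ twins}}
\Bigl(g_i(x_{(i)})\,g_j(x_{(j)})+\frac{\sigma_{ij}}2\Bigr)
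\prod_{i\text{ single}}g_i(x_{(i)}).
\end{equation}
\end{definition}

\begin{prop}\label{prop:moments}
For every graphon $W$ and every list $\cH$,
\begin{align}
\E\prod_{i=1}^rZ(H_i,G_n)&=\sum_\gamma w(\gamma)+O(n^{-1/2}),\label{eq:momG}\\
\E\prod_{i=1}^rZ(H_i,W)&=\sum_\gamma w(\gamma),\label{eq:momW}
\end{align}
where the sums run over all diagrams and the implied constant depends only on $\cH$.
\end{prop}

Since graphs may be repeated, this covers all mixed moments. Identity \eqref{eq:momW}
is a case of the classical diagram formula for Gaussian integrals (see \cite{Jan}). We
do not assume it, as it follows from the lemma that gives \eqref{eq:momG}. Proposition
\ref{prop:moments} and Theorem \ref{thm:main} are proved in Appendix \ref{sec:proof}.

\section{Examples}

Two examples show how the diagrams encode the limit.

\begin{example}[One graph of each kind]
Suppose $d_1=1$ and $d_2=2$. The list $(H_1,H_1)$ has one diagram, so $Z(H_1,W)$ has
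variance $\int g_1^2$. The list $(H_2,H_2)$ has two diagrams, and in both the indices
are twins, so $Z(H_2,W)$ has variance $2\iint g_2^2+\sigma_{22}$. The list $(H_1,H_2)$
has no diagram, so the two limits are uncorrelated. They can still be dependent: the
two diagrams of $(H_1,H_1,H_2)$ give
\[
\E\bigl[Z(H_1,W)^2Z(H_2,W)\bigr]=2\iint g_1(x)g_2(x,y)g_1(y)\dd x\dd y .
\]
\end{example}

\begin{example}[Erd\H{o}s--R\'enyi graphs]
If $W$ is constant, then $d_i=2$ and $g_i=0$ for all $i$. Only the diagrams in which
every index has a twin contribute. Each perfect matching of $[r]$ arises from $2^{r/2}$
such diagrams, with total weight $\prod\sigma_{ij}$ over the matched pairs. These are
the moments of $N(\bm 0,\Sigma)$.
\end{example}

\section{Graphon Multiplier Bootstrap}\label{sec:boot}

The bootstrap of \cite{CDB} replaces the kernels by local counts in $G_n$. If $d_i=1$,
let $c_i(u)$ be the number of copies of $H_i$ in $G_n$ that contain $u$, divided by
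$n^{k_i-1}$. If $d_i=2$ and $u\ne v$, let $c_i(u,v)$ be the number of copies that
contain both $u$ and $v$, divided by $2n^{k_i-2}$, and set $c_i(u,u):=0$. Write
$\bar c_i$ for the average of $c_i$ over $[n]^{d_i}$. With $\eta_1,\ldots,\eta_n$
i.i.d.\ $N(0,1)$ and independent of $G_n$, define
\[
\hat Z(H_i,G_n):=\begin{cases}
n^{-1/2}\sum_{u}(c_i(u)-\bar c_i)\,\eta_u&\text{if }d_i=1,\\[2pt]
n^{-1}\sum_{u,v}(c_i(u,v)-\bar c_i)(\eta_u\eta_v-\bm 1\{u=v\})&\text{if }d_i=2.
\end{cases}
\]

\begin{theorem}[{\cite[Theorem 4.1]{CDB}}]\label{thm:boot}
Almost surely, the conditional law of $(\hat Z(H_i,G_n))_{1\le i\le r}$ given $G_n$
converges weakly to the law of $\bm Z(\cH,W)$.
\end{theorem}

The proof is in Appendix \ref{sec:bootproof}. It plays no part in the proof of Theorem
\ref{thm:main}.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Section \ref{sec:count} proves the counting lemma. We apply it to the subgraph counts
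in Section \ref{sec:graph} and to the limit in Section \ref{sec:gauss}, and conclude in
Section \ref{sec:finish}.

\subsection{The Counting Lemma}\label{sec:count}

Suppose that independent random elements are attached to the vertices of $[n]$ and to
the unordered pairs of vertices. For $T\subseteq[n]$, let $\cF_T$ be the
$\sigma$-algebra generated by those attached to the vertices and pairs inside $T$.

Fix $d_1,\ldots,d_r\in\{1,2\}$ and integers $k_i\ge d_i$. A \emph{placement} of a
diagram $\gamma$ is an injective map $\pi$ from its $s$ links to $[n]$. We write
$\pi_i$ for the set of $d_i$ vertices assigned to the links at $i$.

\begin{lemma}\label{lem:count}
For each $i\in[r]$ and each $k_i$-element set $S\subseteq[n]$, let $f_i(S)$ be
$\cF_S$-measurable with $\E|f_i(S)|^r\le C$. Suppose there are random variables
$p_i(T)$ such that, whenever $T\subseteq S$,
\begin{equation}\label{eq:hyp}
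\E[f_i(S)\mid\cF_T]=\begin{cases}0&\text{if }|T|<d_i,\\
d_i!\,(k_i-d_i)!\;p_i(T)&\text{if }|T|=d_i.\end{cases}
\end{equation}
Let $\bar p_i(T)$ be the conditional expectation of $p_i(T)$ given all the vertex
variables, and put $F_i:=n^{d_i/2-k_i}\sum_Sf_i(S)$. Then
\[
\E\prod_{i=1}^rF_i=n^{-s}\sum_\gamma\sum_\pi m(\gamma,\pi)+O(n^{-1/2}),
\]
where $\pi$ runs over the placements of $\gamma$, the implied constant depends only on
$C,k_1,\ldots,k_r$, and
\begin{equation}\label{eq:m}
m(\gamma,\pi):=\prod_{\{i,j\}\textup{ twins}}\E\bigl[p_i(\pi_i)\,p_j(\pi_j)\bigr]
\cdot\E\prod_{i\textup{ single}}\bar p_i(\pi_i).
\end{equation}
\end{lemma}

\begin{proof}
With $N:=\sum_i(k_i-d_i/2)$, we have
\[
\E\prod_iF_i=n^{-N}\sum_{S_1,\ldots,S_r}\E\prod_if_i(S_i),
\]
and each term of the sum is at most $C$ in absolute value by H\"older's inequality.
Given a tuple $(S_1,\ldots,S_r)$, let $T_i:=S_i\cap\bigcup_{j\ne i}S_j$ be the set of
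shared vertices of $S_i$. A vertex or pair that lies inside $S_i$ but not inside $T_i$
lies inside no other $S_j$, so its variable occurs in the $i$-th factor only.
Integrating out all such variables gives
\begin{equation}\label{eq:integrate}
\E\prod_if_i(S_i)=\E\prod_i\E[f_i(S_i)\mid\cF_{T_i}].
\end{equation}
By \eqref{eq:hyp}, this vanishes unless $|T_i|\ge d_i$ for all $i$. In that case, since
every shared vertex belongs to at least two of the $T_i$,
\begin{equation}\label{eq:vertices}
\Bigl|\bigcup_iS_i\Bigr|\le\sum_i(k_i-|T_i|)+\frac12\sum_i|T_i|\le N .
\end{equation}
Call the tuple \emph{tight} if $|T_i|=d_i$ for all $i$ and every shared vertex belongs
to exactly two of the sets. For any other tuple with a nonzero term, one of the
inequalities in \eqref{eq:vertices} is strict. Since $2N$ is an integer, such a tuple
spans at most $N-\frac12$ vertices. There are $O(n^{N-1/2})$ of these tuples, so they
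contribute $O(n^{-1/2})$.

Now take a tight tuple and, for each $i$, choose one of the $d_i!$ bijections from the
legs of $i$ to $T_i$. Linking the legs that receive the same vertex produces a diagram
$\gamma$ and a placement $\pi$ with $\pi_i=T_i$. If $i,j$ are twins, then $T_i=T_j$ is
disjoint from all the other $T_\ell$, so $p_i(T_i)p_j(T_j)$ is independent of all the
other $p_\ell(T_\ell)$ taken together. The factors $p_i(T_i)$ with $i$ single have no
pair variable in common, so they are conditionally independent given the vertex
variables. Thus \eqref{eq:integrate} and the second line of \eqref{eq:hyp} give
\begin{equation}\label{eq:tight}
\E\prod_if_i(S_i)=m(\gamma,\pi)\prod_id_i!\,(k_i-d_i)! .
\end{equation}
In particular, $m(\gamma,\pi)$ is bounded.

Conversely, a tight tuple with its bijections is specified by $(\gamma,\pi)$ and by an
arbitrary choice of the disjoint sets $S_i\setminus T_i$ among the $n-s$ unused
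vertices. These sets have total size $\sum_i(k_i-d_i)=N-s$, so they can be chosen in
$(n-s)_{N-s}/\prod_i(k_i-d_i)!$ ways. Each tight tuple is obtained $\prod_id_i!$ times.
The factorials cancel against those in \eqref{eq:tight}, and the tight tuples
contribute
\[
n^{-N}(n-s)_{N-s}\sum_{\gamma,\pi}m(\gamma,\pi)
=n^{-s}\sum_{\gamma,\pi}m(\gamma,\pi)+O(n^{-1}).\qedhere
\]
\end{proof}

\subsection{Moments of the Subgraph Counts}\label{sec:graph}

We prove \eqref{eq:momG}. Use the variables $U_u$ and $Y_{uv}$ of Definition
\ref{def:model}, and let
\begin{equation}\label{eq:f}
f_i(S):=\frac1{|\Aut(H_i)|}\sum_{\substack{\phi:V(H_i)\to S\\ \text{bijective}}}
\Bigl(\prod_{ab\in E(H_i)}A_{\phi(a)\phi(b)}-t(H_i,W)\Bigr).
\end{equation}
Then $F_i=Z(H_i,G_n)$, $|f_i(S)|\le k_i!$, and $\E f_i(S)=0$. For $u\in S$, grouping
the bijections by $a=\phi^{-1}(u)$ gives
\[
\E[f_i(S)\mid\cF_{\{u\}}]=(k_i-1)!\,g^{(1)}_{H_i}(U_u).
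\]
If $d_i=1$, this proves \eqref{eq:hyp} with $p_i(\{u\})=g_i(U_u)$.

If $d_i=2$, the last display vanishes by regularity, and it remains to condition on a
pair $\{u,v\}\subseteq S$. There are $(k_i-2)!$ bijections with $\phi(a)=u$ and
$\phi(b)=v$. For each of them, the product in \eqref{eq:f} has conditional expectation
\[
t_{a,b}(U_u,U_v,H_i,W)
+\bm 1\{ab\in E(H_i)\}\bigl(A_{uv}-W(U_u,U_v)\bigr)\,t_{a,b}(U_u,U_v,H_i-ab,W)
\]
given $\cF_{\{u,v\}}$, where $H_i-ab$ is $H_i$ with the edge $ab$ deleted. Summing over
$(a,b)$ proves \eqref{eq:hyp} with
\begin{align*}
p_i(\{u,v\})&=g_i(U_u,U_v)+h_i(U_u,U_v)\bigl(A_{uv}-W(U_u,U_v)\bigr),\\
h_i(x,y)&:=\frac1{2|\Aut(H_i)|}\sum_{(a,b)\in E^+(H_i)}t_{a,b}(x,y,H_i-ab,W).
\end{align*}

Given the vertex variables, $A_{uv}$ is Bernoulli with mean $W(U_u,U_v)$. Hence, in
both regimes, $\bar p_i(T)=g_i((U_u)_{u\in T})$. Also, for $d_i=d_j=2$ and $|T|=2$,
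\[
\E[p_i(T)p_j(T)]=\iint g_ig_j+\iint h_ih_j\,W(1-W).
\]
Let $e=(a,b)\in E^+(H_i)$ and $e'=(a',b')\in E^+(H_j)$. The product
\[
t_{a,b}(x,y,H_i-ab,W)\,t_{a',b'}(x,y,H_j-a'b',W)
\]
integrates to $t(H_i\ominus_{e,e'}H_j,W)$ against $W(x,y)$, and to
$t(H_i\oplus_{e,e'}H_j,W)$ against $W(x,y)^2$. Comparing with \eqref{eq:sigma}, we get
\begin{equation}\label{eq:gram}
\iint h_ih_j\,W(1-W)=\frac{\sigma_{ij}}2 .
\end{equation}
In \eqref{eq:Phi}, the two variables of a pair of twins occur in no other factor, so
the integral $w(\gamma)$ factors in the same way as \eqref{eq:m}. Therefore
\begin{equation}\label{eq:mw}
m(\gamma,\pi)=w(\gamma)\qquad\text{for every placement }\pi .
\end{equation}
Each diagram has $(n)_s=n^s(1+O(n^{-1}))$ placements, so Lemma \ref{lem:count} gives
\eqref{eq:momG}. \qed

\subsection{Moments of the Limit}\label{sec:gauss}

We prove \eqref{eq:momW}. Let $J_u:=(\frac{u-1}n,\frac un]$. Attach to the vertex $u$
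the standard Gaussian variable $\eta_u:=\sqrt n\,B(J_u)$. Attach to each pair $T$ a
vector $(\xi_{i,T})_{i:\,d_i=2}\sim N(\bm 0,\Sigma/2)$, independently of the other
pairs and of $B$.

Let $g_{i,n}$ be the step function obtained by averaging $g_i$ over each cell $J_u$ (if
$d_i=1$) or $J_u\times J_v$ (if $d_i=2$), except that $g_{i,n}:=0$ on the diagonal
cells $J_u\times J_u$. These functions are uniformly bounded, and $g_{i,n}\to g_i$ in
$L^2$. Indeed, cell averaging is a contraction of $L^2$ that converges to the identity
on continuous functions, and the diagonal cells have total area $1/n$.

Apply Lemma \ref{lem:count} with $d_i$ in place of $k_i$ and with $f_i:=d_i!\,p_i$,
where now
\begin{align*}
p_i(\{u\})&:=g_{i,n}(\tfrac un)\,\eta_u&&\text{if }d_i=1,\\
p_i(\{u,v\})&:=g_{i,n}(\tfrac un,\tfrac vn)\,\eta_u\eta_v+\xi_{i,\{u,v\}}
&&\text{if }d_i=2.
\end{align*}
Condition \eqref{eq:hyp} holds because the attached variables are independent and
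centered, and every moment of $f_i(S)$ is bounded uniformly in $n$ and $S$. By
\eqref{eq:ito},
\[
F_i=I_1(g_{i,n})\quad\text{if }d_i=1,\qquad
F_i=I_2(g_{i,n})+\frac2n\sum_{|T|=2}\xi_{i,T}\quad\text{if }d_i=2 .
\]
The vector $(\frac2n\sum_T\xi_{i,T})_i$ has law $N(\bm 0,(1-\frac1n)\Sigma)$ and is
independent of $B$. Since $I_1$ and $I_2$ are continuous on $L^2$, it follows that
\begin{equation}\label{eq:riemann}
(F_1,\ldots,F_r)\dto\bm Z(\cH,W).
\end{equation}

Next we evaluate \eqref{eq:m}. Twins $i,j$ placed at $\{u,v\}$ contribute
$(g_{i,n}g_{j,n})(\frac un,\frac vn)+\sigma_{ij}/2$. For a single index, passing to
$\bar p_i$ removes the term $\xi_{i,T}$, if there is one. In the product over single
indices, each $\eta_u$ that occurs does so exactly twice, and $\E\eta_u^2=1$. Thus
$m(\gamma,\pi)=\Phi_{\gamma,n}(\pi/n)$, where $\Phi_{\gamma,n}$ is \eqref{eq:Phi} with
each $g_i$ replaced by $g_{i,n}$.

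The function $\Phi_{\gamma,n}$ is constant on each cell
$J_{u_1}\times\cdots\times J_{u_s}$, and the cells with a repeated index have total
volume $O(1/n)$. Moreover, $\Phi_{\gamma,n}$ is uniformly bounded and converges to
$\Phi_\gamma$ in measure. The lemma therefore gives
\[
\E\prod_iF_i=\sum_\gamma\int_{[0,1]^s}\Phi_{\gamma,n}(x)\dd x+O(n^{-1/2})
\longrightarrow\sum_\gamma w(\gamma).
\]
The same calculation with every $f_i$ listed twice shows that $\E\prod_iF_i^2$ is
bounded in $n$. Hence $\prod_iF_i$ is uniformly integrable, and \eqref{eq:riemann}
yields \eqref{eq:momW}. This completes the proof of Proposition \ref{prop:moments}.
\qed

\subsection{Completing the Proof of Theorem \ref{thm:main}}\label{sec:finish}

We use the method of moments in the following form \cite[Theorems 30.1 and 30.2]{Bil}.
If real random variables satisfy $\E Q_n^\ell\to\E Q^\ell$ and
$|\E Q^\ell|\le M^\ell\ell!$ for all $\ell\ge1$ and some $M<\infty$, then $Q_n\dto Q$.

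Fix $\bm\alpha\in\mathbb R^r$, and let $Q_n:=\sum_i\alpha_iZ(H_i,G_n)$ and
$Q:=\sum_i\alpha_iZ(H_i,W)$. Proposition \ref{prop:moments}, applied to the lists
$(H_{i_1},\ldots,H_{i_\ell})$, shows that $\E Q_n^\ell\to\E Q^\ell$. Each such list has
at most $2\ell$ legs, and hence at most $(2\ell-1)!!\le2^\ell\ell!$ diagrams. By
\eqref{eq:Phi}, each weight is at most $L^\ell$ in absolute value, for a constant $L$
that depends only on $\cH$. So \eqref{eq:momW} gives
\begin{equation}\label{eq:growth}
|\E Q^\ell|\le\bigl(2L\|\bm\alpha\|_1\bigr)^\ell\,\ell! .
\end{equation}
Thus $Q_n\dto Q$ for every $\bm\alpha$, and the Cram\'er--Wold device proves the
theorem. \qed

\section{Proof of Theorem \ref{thm:boot}}\label{sec:bootproof}

Keep $d_1,\ldots,d_r$ fixed at the values determined by $W$. For any graphon $W'$,
define $\bm Z^*(W')$ by \eqref{eq:limit} and $w(\gamma,W')$ by Definition
\ref{def:diagram}, using these $d_i$ but computing $g_i$ and $\Sigma$ from $W'$. Then
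$\bm Z^*(W)=\bm Z(\cH,W)$. Neither \eqref{eq:gram} nor Section \ref{sec:gauss} uses
regularity, so the mixed moments of $\bm Z^*(W')$ are the sums
$\sum_\gamma w(\gamma,W')$.

Regularity is not used in \eqref{eq:tight} or \eqref{eq:mw} either. Hence
$w(\gamma,W')$ is a fixed multiple of $\E\prod_if_i(S_i)$, computed in the $W'$-random
graph for one fixed tight tuple. Expand this product using \eqref{eq:f}. Since
$A_{uv}^2=A_{uv}$, any product of edge indicators has expectation $t(F,W')$ for a
\emph{simple} graph $F$. Thus every mixed moment of $\bm Z^*(W')$ is a fixed polynomial
in finitely many densities $t(F,W')$ of simple graphs.

Let $W_n$ be the graphon equal to $A_{uv}$ on $J_u\times J_v$, with $A_{uu}:=0$. By
\cite[Corollary 2.6]{LS}, almost surely $t(F,W_n)\to t(F,W)$ for every simple graph
$F$. Fix a realization of the graphs for which this holds. Then all mixed moments of
$\bm Z^*(W_n)$ converge to those of $\bm Z(\cH,W)$. By \eqref{eq:growth} and the
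argument of Section \ref{sec:finish},
\[
\bm Z^*(W_n)\dto\bm Z(\cH,W).
\]

It remains to compare $\bm Z^*(W_n)$ with the bootstrap vector, and here we follow
\cite{CDB}. The graphon $W_n$ takes only the values $0$ and $1$, so its matrix $\Sigma$
vanishes by \eqref{eq:gram}. The $i$-th coordinate of $\bm Z^*(W_n)$ is therefore
$I_{d_i}(g_i^*)$, where $g_i^*$ is the kernel $g_i$ computed from $W_n$. Realize the
multipliers as $\eta_u=\sqrt n\,B(J_u)$. By \eqref{eq:ito} and the identity
$I_2(\bm 1_{J\times J})=B(J)^2-|J|$ from \cite{Ito}, we have
$\hat Z(H_i,G_n)=I_{d_i}(\hat g_i)$, where $\hat g_i$ is the step function with values
$c_i-\bar c_i$.

Before centering, $g_i^*$ counts all homomorphisms of $H_i$ into $G_n$ with $d_i$
prescribed images, while $\hat g_i$ counts the injective ones, with the same
normalization. When the prescribed images are distinct, a proportion $O(1/n)$ of all
maps fail to be injective. So the two uncentered functions differ by $O(1/n)$, except
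on the diagonal cells, where both are bounded. Each is centered by subtracting its own
integral, so $\|\hat g_i-g_i^*\|_2=O(n^{-1/2})$. Hence
$\hat Z(H_i,G_n)-I_{d_i}(g_i^*)\to0$ in $L^2$ for the fixed realization, and Slutsky's
lemma completes the proof. \qed

\end{document}
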